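# Cyclic line spreads in every dimension and characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jameson and Sheekey classified the cyclic 2-spreads of $V(6,q)$ in characteristic greater than 3. We classify the cyclic 2-spreads of $V(2m,q)$ for every $m\ge3$ and in every characteristic, provided $\sqrt q>2(m-2)^2+1$. For $m=3$ no condition on $q$ is needed. In this range we decide exactly when non-Desarguesian examples exist, and we count them exactly when $m$ is prime. For prime $m$ we also remove the assumption that the group is cyclic. In particular, we count the one-dimensional affine flag-transitive $2$-$(p^6,p^2,1)$ designs for every prime $p$.

## 1. Introduction

Throughout, $q=p^e$ with $p$ prime, $m\ge3$, and
$$k=\mathbb F_q,\qquad K=\mathbb F_{q^2},\qquad F=\mathbb F_{q^{2m}},\qquad r=\frac{q^{2m}-1}{q^2-1}.$$
*Points* and *lines* are the $k$-subspaces of $F=V(2m,q)$ of dimension 1 and 2. A *spread* is a set of $r$ lines partitioning the points. It is *cyclic* if a cyclic subgroup of $\Gamma L(2m,q)$ permutes its lines transitively.

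*Equivalence* means equivalence under $GL(2m,q)$, which is the relation used in the enumeration of [JS]. A spread is *Desarguesian* if it is equivalent to $\mathcal D=\{cK:c\in F^*\}$.

The cosets of the lines of a transitive spread form a flag-transitive linear space. Transitive subgroups of $\Gamma L(1,q^{2m})$ belong to the case left open in the classification [BDDKLS].

### Previous results

Kantor [Ka] constructed families of transitive spreads. Munemasa [Mu] counted the lines generating cyclic spreads for $q=2$. Pauley and Bamberg [PB] gave a polynomial criterion for cyclic spreads and new examples, and Feng and Lu [FL] found further families. Li and Yuan [LY] recently proved existence results for the related subspaces on which a norm map is bijective.

The best classification I know is that of Jameson and Sheekey [JS]. For $m=3$ and $p>3$ they find all non-Desarguesian cyclic spreads. There are $(q-1)/3$ or $(q+1)/3$ classes, according as $q\equiv1$ or $2\pmod 3$.

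### The building blocks

Let $\phi$ denote the $q$-power Frobenius on $\bar k$-points. A **datum** of odd prime degree $\ell$ is a triple $(X,\tau,H)$ with the following properties.

* $X$ is a smooth projective curve over $k$ of genus 0 or 1.
* $\tau$ is a $\bar k$-automorphism of order $\ell$, and $\phi\tau=\tau^\lambda\phi$ for some $\lambda\in\mathbb F_\ell^*$.
* $H$ is a group of $k$-automorphisms normalising $\langle\tau\rangle$. Writing $\eta\tau\eta^{-1}=\tau^{[\eta]}$, the map $\eta\mapsto[\eta]\in\mathbb F_\ell^*$ is injective on $H$, and $\lambda\notin[H]$.
* In genus 1, $\tau$ is a translation and $H\ne1$.

Put $h=|H|$. The curves $X/H$ and $X/\langle\tau,H\rangle$ have genus 0. Any choice of $k$-coordinates on them turns $X/H\to X/\langle\tau,H\rangle$ into a function $f\in k(x)$ of degree $\ell$, which we call a **standard map**. The data are of three kinds.

**(a)** $X=\mathbb P^1$ and $\ell\ne p$. In a suitable coordinate over $K$ we have $\tau(x)=\zeta x$ and $\phi(x)=x^{\epsilon q}$, where $\epsilon=\pm1$. Thus $\lambda=\epsilon q$. The group $H$ is trivial or generated by $x\mapsto c/x$ with $c^{q-\epsilon}=1$. These data give power maps, Rédei functions and Dickson polynomials.

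**(b)** $X=\mathbb P^1$ and $\ell=p$. Here $\tau(x)=x+c$ with $c^{q-1}=\lambda$. The group $H$ is trivial or generated by $x\mapsto ux+b$ with $1\neq u\in\mathbb F_p^*$ and $b\in k$. These data give $x(x^{(p-1)/h}-c^{p-1})^h$.

**(c)** $X=E$ is an elliptic curve, and $\tau$ is translation by a point $P$ of order $\ell$ with $\phi P=\lambda P$. The group $H$ is generated by $z\mapsto uz+Q$, where $Q\in E(k)$ and $u\in\operatorname{Aut}_k(E)$ has order $h\in\{2,3,4,6\}$. These data give maps induced by isogenies.

The list is complete. In genus 0, $H$ preserves the fixed points of $\tau$. These are two rational points ($\epsilon=1$), two conjugate points ($\epsilon=-1$), or one rational point.

Let $\beta\in\bar k$ have degree $n$ over $k$. Call $\alpha$ an **$\ell$-lift** of $\beta$ if, for some datum of degree $\ell$ and some choice of coordinates, $\alpha$ and $\beta$ are the images in $X/H$ and $X/\langle\tau,H\rangle$ of a point $z$ such that
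$$\tau z\ne z,\qquad \phi^nz=\eta\tau z\quad\text{for some }\eta\in H\text{ with }[\eta]=\lambda^n. \tag{1}$$

### New results

Our hypothesis is
$$m=3;\qquad\text{or } m=4\text{ and }q>8;\qquad\text{or }\sqrt q>2(m-2)^2+1. \tag{$*$}$$
Let $\mathrm{Nm}$ be the norm from $F$ to $K$. Put $C=\{c\in F^*:\mathrm{Nm}(c)\in k\}$, the subgroup of index $q+1$ in $F^*$. For $\alpha\in F\setminus k$ put
$$U_\alpha=k+k\alpha,\qquad S_\alpha=\{cU_\alpha:c\in C\}.$$

**Theorem A (classification).** *Assume $(*)$. Up to equivalence, the non-Desarguesian cyclic spreads are exactly the $S_\alpha$ for which there is a chain $\alpha_0,\dots,\alpha_s=\alpha$, with $s\ge1$, such that:*

1. *$\alpha_0\in K\setminus k$, and $\alpha_i$ is an $\ell_i$-lift of $\alpha_{i-1}$ for $1\le i\le s$;*
2. *$d=\ell_1\cdots\ell_s$ divides $m$, and $\gcd(m/d,q+1)=1$.*

*Two such spreads $S_\alpha$, $S_{\alpha'}$ are equivalent if and only if $\alpha$, $\alpha'$ lie in the same orbit of $PGL_2(k)\times\operatorname{Gal}(F/k)$.*

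For the enumeration, let $\ell$ be an odd prime and define
$$N^0=\begin{cases}
\dfrac{(\ell-1)(q+\epsilon)}{2\ell}&\text{if }\ell\mid q+\epsilon,\ \epsilon=\pm1,\\[2mm]
\dfrac{(\ell-1)(q^2+1)}{4\ell}&\text{if }\ell\mid q^2+1,\\[2mm]
\dfrac qp+(\nu-1)\dfrac{q^2+q}{2p}&\text{if }\ell=p,\\[2mm]
0&\text{otherwise,}
\end{cases}$$
where $\nu$ is the number of positive divisors of $(p-1)/2$.

For each $h$ with $2h\mid\ell-1$, fix $\lambda_h\in\mathbb F_\ell^*$ of order $2h$. Consider pairs $(E,P)$, where $E/k$ is an elliptic curve, $P\in E(\bar k)$ has order $\ell$, and $\phi P=\lambda_hP$ for some such $h\in\{2,3,4,6\}$. Let $\mathcal E$ be the set of their $k$-isomorphism classes.

For $j=1,2$, put $w_j(E,P)=\deg(\phi^j-u)$ if $E$ has an automorphism $u$ with $uP=\phi^jP$. Such a $u$ is unique. If there is none, put $w_j(E,P)=0$.

**Theorem B (enumeration).** *Let $m=\ell$ be prime and assume $(*)$. The number of classes of non-Desarguesian cyclic spreads is*
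$$N_\ell(q)=N^0+\frac1{2\ell}\sum_{(E,P)\in\mathcal E}\bigl(w_1(E,P)+w_2(E,P)\bigr).$$
*In particular:*

* *$N_3(q)=\lfloor (q+1)/3\rfloor$ for every prime power $q$;*
* *$N_\ell(q)=N^0$ if $\ell\equiv11\pmod{12}$;*
* *$N_\ell(q)=q^3/(2\ell)+O_\ell(q^{5/2})$ if $\ell\equiv1\pmod4$ and $p\ne\ell$.*

Thus in $V(10,q)$, with $p\neq5$, there are about $q^3/10$ classes, and almost all come from elliptic curves.

**Theorem C (existence).** *Assume $(*)$. A non-Desarguesian cyclic spread exists if and only if $\gcd(m,q+1)$ is odd and some odd prime $\ell\mid m$ satisfies one of the following:*

1. *$\ell\mid q^3-q$;*
2. *$\ell\equiv1\pmod4$;*
3. *$\ell\equiv7\pmod{12}$, and $\ell$ divides $|E(k)|$ for some elliptic curve $E/k$ having a $k$-automorphism of order 3.*

Finally, put $\Gamma=F^*\rtimes\operatorname{Gal}(F/k)$ and $\Gamma^+=F^*\rtimes\operatorname{Gal}(F/K)$.

**Theorem D (non-cyclic groups).**

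1. *Suppose a spread $S\ne\mathcal D$ admits a transitive subgroup of $\Gamma^+$. If $m$ is odd or $q$ is even, a transitive subgroup of $\Gamma$ suffices. Then the $C$-orbit of any line of $S$ is a non-Desarguesian cyclic spread. So, under $(*)$, Theorem A determines the possible lines of $S$.*
2. *Let $m=\ell$ be prime and assume $(*)$. The non-Desarguesian spreads admitting a transitive subgroup of $\Gamma$ form exactly $\gcd(\ell,q-1)\,N_\ell(q)$ classes.*
3. *If moreover $q=p$, this is the number of isomorphism classes of $2$-$(p^{2\ell},p^2,1)$ designs, other than $AG(\ell,p^2)$, that admit a flag-transitive subgroup of $A\Gamma L(1,p^{2\ell})$.*

For $\ell=3$, the number in part 3 is $p-1$ if $p\equiv1\pmod3$, and $\lfloor(p+1)/3\rfloor$ for every other prime.

**Credit for methods.** The standard maps are known. See [Fr2, GMS], and [TF, Fa1, Fa2] for recent treatments in every characteristic, including the shift $Q$ in (c). Applying the Burnside–Schur theorems to monodromy groups goes back to Fried [Fr1]. The key observation here is that a spread forces a full cycle in the arithmetic monodromy group, and that this excludes all other exceptional functions. The classification of finite simple groups is used only for Theorem D(3).

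## 2. From spreads to rational functions

We begin with three elementary facts.

* A line $U\notin\mathcal D$ has stabiliser $k^*$ in $F^*$. Indeed, $\{c:cU\subseteq U\}$ is a field over which $U$ is a vector space.
* Sending a basis $(u,v)$ to $v/u$ identifies the $F^*$-orbits on lines with the $PGL_2(k)$-orbits on $F\setminus k$.
* Call a line a *transversal* if it has one point in each of the $q+1$ cosets of $C$. Then $S_\alpha$ is a spread if and only if $U_\alpha$ is a transversal. Indeed, $|S_\alpha|\le|C/k^*|=r$, and a cover of the points by at most $r$ lines is a spread.

Lemmas 1, 2 and 4 are versions of the reductions in [PB]. We prove them in the form we need.

**Lemma 1.** *A non-Desarguesian cyclic spread is equivalent to some $S_\alpha$ with $\alpha\notin K$.*

*Proof.* Let $M$ be a transitive cyclic group. Suppose $M$ preserves an additive subgroup of order $p^j>1$. This subgroup meets all spread lines in equally many vectors, so $r\mid p^j-1$. Hence $r\mid p^{\gcd(j,2me)}-1$. Since $r>q^{m+1}$, we get $j=2me$.

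So $M$ is irreducible over $\mathbb F_p$, and $F'=\mathbb F_p[M]$ is a field of order $q^{2m}$. At least $r/e>q^m$ elements of $M$ are $k$-linear, so these generate $F'$. Therefore $F'$ commutes with $k$, and hence contains it.

After a $k$-linear change of coordinates, $M\le F^*$ and the spread contains a line $U_\alpha$ with $\alpha\notin K$. Then $Mk^*/k^*$ is regular on the spread. It has order $r$, so $Mk^*=C$. ∎

**Lemma 2.** *Let $S$ and $S'$ be equivalent spreads, each admitting a transitive subgroup of $\Gamma$. Then an element of $\Gamma$ maps $S$ to $S'$. In particular, $S$ is Desarguesian only if $S=\mathcal D$.*

*Proof.* Suppose $(q,m)\ne(2,3)$. Zsigmondy's theorem gives a prime $u$ modulo which $q$ has order $2m$. The Sylow $u$-subgroup $R$ of $F^*$ is a Sylow subgroup of $GL(2m,q)$, and it is normal in $\Gamma$. Its order divides $r$, so it lies in every subgroup of $\Gamma$ that is transitive on a spread.

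By Sylow's theorem in the linear stabiliser of $S'$, some equivalence $S\to S'$ normalises $R$. It then normalises $k[R]=F$, so it lies in $\Gamma$.

Now let $(q,m)=(2,3)$. Sections 5 and 7 count $\Gamma$-orbits without using this lemma. They find just one orbit besides $\{\mathcal D\}$, represented by some $S_\alpha$. If $S_\alpha$ were Desarguesian, then $C$, of odd order 21, would centralise its field of scalars $\mathbb F_4$. That field would lie in $k[C]=F$, forcing $S_\alpha=\mathcal D$. ∎

Since $C\trianglelefteq\Gamma$, this proves the equivalence criterion in Theorem A.

**Lemma 3.** *If $U_\alpha$ is a transversal and $K(\alpha)=F$, then the stabiliser of $U_\alpha$ in $\Gamma^+$ is $k^*$.*

*Proof.* Let $\gamma:x\mapsto bx^\rho$ stabilise $U_\alpha$, where $\rho$ has order $n$. Then $\gamma^n$ is multiplication by the norm of $b$ to the fixed field of $\rho$. That norm must lie in $k^*$, so $b\in C$.

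Thus $\gamma$ preserves every coset of $C$, and so fixes every point of $U_\alpha$. It is therefore scalar on $U_\alpha$. This gives $b\in k^*$ and $\alpha^\rho=\alpha$, so $\rho=1$. ∎

Fix $\omega\in K\setminus k$. Suppose $\alpha$ has degree $2d$ over $k$, and let $\mu$ be its minimal polynomial over $K$. Write $\mu=a-\omega b$ with $a,b\in k[x]$. The polynomial $\mu$ is coprime to its conjugate, so $a$ and $b$ are coprime. Hence
$$f_\alpha=a/b$$
has degree $d$, with $f_\alpha(\infty)=\infty$ and $f_\alpha(\alpha)=\omega$. It is separable, because $\omega$ has $d$ distinct preimages.

**Lemma 4.**

1. *$U_\alpha$ is a transversal if and only if $\alpha$ has even degree $2d$ over $k$, $\gcd(m/d,q+1)=1$, and $f_\alpha$ permutes $\mathbb P^1(k)$.*
2. *Suppose $\alpha$ has degree $2d$, and $g\in k(x)$ has degree $d$ with $g(\alpha)\in K\setminus k$. Then $g\in PGL_2(k)\circ f_\alpha$.*

*Proof.* (1) Let $\mu$, of degree $d$, be the minimal polynomial of $\alpha$ over $K$. For $x\in k$ we have $\mathrm{Nm}(x-\alpha)=\mu(x)^{m/d}$. If $\alpha$ has odd degree over $k$, then $\mu\in k[x]$ and $U_\alpha$ is not a transversal.

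Otherwise, identify $K^*/k^*$ with $\mathbb P^1(k)$ by $y_1-\omega y_2\mapsto y_1/y_2$. The norm map on the points of $U_\alpha$ becomes $f_\alpha$ followed by the $(m/d)$-th power map of the cyclic group $K^*/k^*$. This composite is bijective exactly when both maps are.

(2) Since $PGL_2(k)$ is transitive on $K\setminus k$, we may assume $g(\alpha)=\omega$. Write $g=a_1/b_1$ in lowest terms. Then $a_1-\omega b_1=c\mu$ for some $c\in K^*$. So $(a_1,b_1)$ is an invertible $k$-linear transform of $(a,b)$. ∎

## 3. Exceptional functions with a full cycle

Let $f\in k(x)$ be separable of degree $n\ge2$. Let $A$ and $G$ be the Galois groups of $f(x)=t$ over $k(t)$ and $\bar k(t)$. Both are transitive on the $n$ roots, $G\trianglelefteq A$, and $A/G$ is cyclic. The function $f$ is indecomposable over $k$ exactly when $A$ is primitive.

The function $f$ is *exceptional* if no $G$-orbit on ordered pairs of distinct roots is $A$-invariant; see [DZ, Lemma 2.4]. We use the following known result.

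**(E)** *Under $(*)$, every separable $f\in k(x)$ with $2\le\deg f\le m$ that permutes $\mathbb P^1(k)$ is exceptional.*

The general bound is [GTZ, Theorem 2.5], as stated in [DZ, Lemma 1.6]. The cases $m=3,4$ follow from [DZ, Lemma 1.2 and Theorems 1.3, 1.4].

We also use two classical theorems [Wi, §§10, 11, 25].

* **Burnside–Schur.** A primitive group of degree $n$ containing an $n$-cycle is 2-transitive, or else $n$ is prime and the group lies in $AGL(1,n)$.
* **Wielandt.** A transitive group whose point stabiliser has orbits of equal length on the remaining points is primitive, regular or Frobenius.

**Lemma 5.** *If $f$ is indecomposable and exceptional, and $A$ contains an $n$-cycle $c$, then $n$ is an odd prime and $A\le AGL(1,n)$.*

*Proof.* Exceptionality gives $A\ne G$, so $n>2$. By Burnside–Schur we may assume that $A$ is 2-transitive. Then the cyclic group $A/G$ acts transitively on the $G$-orbits on ordered pairs of distinct roots, and there are at least two such orbits.

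Let $I\trianglelefteq A$ be the kernel of this action. It is not 2-transitive. Since $A/G$ is abelian, an element $a\notin I$ fixes none of these orbits.

In any finite $A$-set, the average number of fixed points of the elements of $aG$ equals the number of $G$-orbits fixed by $a$. Let $\chi(g)$ be the number of roots fixed by $g$. For $a\notin I$, the averages of $\chi$ and $\chi(\chi-1)$ over $aG$ are therefore 1 and 0. So $\chi=1$ throughout $aG$. As $\chi(c)=0$, we conclude that $c\in I$.

Since $I$ is normal in a 2-transitive group, Wielandt's theorem applies to it. In each case $\langle c\rangle$ is characteristic in $I$:

* If $I$ is primitive, Burnside–Schur makes $\langle c\rangle$ a normal Sylow subgroup.
* If $I$ is regular, then $I=\langle c\rangle$.
* If $I$ is Frobenius, then $\langle c\rangle$ is its Frobenius kernel.

Thus $\langle c\rangle\trianglelefteq A$. Primitivity forces $n$ to be prime, and then $A\le AGL(1,n)$. ∎

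**Lemma 6.** *Let $f$ be exceptional of odd prime degree $\ell$, with $A\le AGL(1,\ell)$. Then $f$ is standard. Over $\bar k$, the curve $X$ is the Galois closure of $f$. The $k$-structures on the cover $X\to X/H$ correspond bijectively, through $\lambda$, to the elements of one nontrivial coset of $[H]$.*

*Proof.* Let $X$ be the Galois closure over $\bar k$. Its group is $G=\langle\tau\rangle\rtimes H$, where $X/H$ is the source of $f$. Label the roots by $\mathbb F_\ell$ so that $A$ acts affinely and the source coordinate $x$ has label 0.

The coefficientwise Frobenius of $\bar k(x)$ has $h$ extensions to $\bar k(X)$, forming a coset of $H$. By Galois descent over a finite field, these are exactly the $k$-structures on $X\to X/H$. Each extension fixes the label 0, so acts on labels by a multiplication. It therefore centralises $H$ and normalises $\langle\tau\rangle$.

So $H$ is defined over $k$ in every structure, and the resulting values of $\lambda$ run once through a coset of $[H]$. This coset is nontrivial because $A\ne G$.

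It remains to bound the genus. The following computation is a case of the relations in [KR]. Write $\kappa(Y)=2g(Y)-2$, and let $i(\sigma)$ be the number of fixed points of $\sigma\neq1$ on $X$, counted with multiplicity. For $L\le G$, the Riemann–Hurwitz formula and Hilbert's different formula give, in every characteristic,
$$\sum_{1\ne\sigma\in L}i(\sigma)=\kappa(X)-|L|\,\kappa(X/L).$$
The set $G\setminus\{1\}$ is the disjoint union of $\langle\tau\rangle\setminus\{1\}$ and $\ell$ conjugates of $H\setminus\{1\}$. Since $X/G$ and $X/H$ have genus 0,
$$\kappa(X)+2\ell h=\kappa(X)-\ell\,\kappa(X/\langle\tau\rangle)+\ell\bigl(\kappa(X)+2h\bigr).$$
Hence $\kappa(X/\langle\tau\rangle)=\kappa(X)$, and
$$(1-\ell)\kappa(X)=\sum_{j=1}^{\ell-1}i(\tau^j)\ge0.$$
So $g(X)\le1$. If $g(X)=1$, then $\tau$ has no fixed point and is a translation. In that case $H\neq1$, since $X/H$ has genus 0. ∎

**Lemma 7.** *Let $f$ be a standard map with datum $(X,\tau,H)$, and put $G=\langle\tau,H\rangle$.*

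1. *$f$ permutes $\mathbb P^1(k)$.*
2. *Let $z\in X(\bar k)$ have images $\alpha\in X/H$ and $\beta=f(\alpha)\in\mathbb P^1(\mathbb F_{q^n})$. Then $\alpha$ has degree $\ell$ over $\mathbb F_{q^n}$ if and only if (1) holds for some generator of $\langle\tau\rangle$. In that case the stabiliser $G_z$ is trivial.*

*Proof.* Let $\pi:X\to X/H$ be the quotient map, and let $z$ lie over $\beta\in\mathbb P^1(\mathbb F_{q^n})$. Then $\phi^nz=\eta\tau^iz$ for some $\eta\in H$ and $i\in\mathbb F_\ell$. The fibre $f^{-1}(\beta)$ consists of the points $\pi(\tau^jz)$, and $\phi^n$ acts on them through
$$j\longmapsto\lambda^n[\eta]^{-1}j+i. \tag{2}$$

For $n=1$ this map has a fixed point, since $\lambda\notin[H]$. So $f$ is onto $\mathbb P^1(k)$, which proves part 1.

If $\alpha$ has degree $\ell$ over $\mathbb F_{q^n}$, then the $\ell$ points $\pi(\tau^jz)$ are distinct and (2) is an $\ell$-cycle. Hence $\tau z\ne z$, $[\eta]=\lambda^n$ and $i\ne0$. This is (1) for the generator $\tau^i$.

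Conversely, assume (1). The bijection $\eta^{-1}\phi^n$ commutes with $G$ and sends $z$ to $\tau z$. So $G_z=G_{\tau z}$, which means that $\tau$ normalises $G_z$. Since $G_z\cap\langle\tau\rangle=1$, it follows that $G_z$ centralises $\tau$. The centraliser of $\tau$ in $G$ is $\langle\tau\rangle$, so $G_z=1$. The fibre therefore has $\ell$ points, and (2) permutes them cyclically. ∎

## 4. Proof of Theorem A

By Lemmas 1 and 4, a non-Desarguesian cyclic spread is equivalent to some $S_\alpha$ with these properties: $\alpha$ has degree $2d>2$, $\gcd(m/d,q+1)=1$, and $f_\alpha$ permutes $\mathbb P^1(k)$.

Write $f_\alpha=f_1\circ\dots\circ f_s$ with each $f_i$ indecomposable over $k$. Every $f_i$ is separable and permutes $\mathbb P^1(k)$, so it is exceptional by (E).

Put $\alpha_s=\alpha$ and $\alpha_{i-1}=f_i(\alpha_i)$, so that $\alpha_0=\omega$. We have
$$[k(\alpha_i):k(\alpha_{i-1})]\le\deg f_i .$$
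The product over $i$ of either side is $d$, so equality holds for every $i$.

Thus $f_i$ is unramified over $\alpha_{i-1}$, and the Frobenius of $k(\alpha_{i-1})$ permutes this fibre in a single cycle. The corresponding Frobenius element is a full cycle in the group $A$ of $f_i$. By Lemmas 5 and 6, $f_i$ is standard, of some degree $\ell_i$. By Lemma 7, $\alpha_i$ is an $\ell_i$-lift of $\alpha_{i-1}$.

Conversely, take a chain as in the theorem. By Lemma 7, $\alpha$ has degree $2d$, so it lies in $F\setminus K$. The composite of the standard maps has degree $d$, permutes $\mathbb P^1(k)$, and sends $\alpha$ to $\alpha_0$. By Lemma 4, $S_\alpha$ is a spread. It is cyclic, and it is non-Desarguesian by Lemma 2. ∎

## 5. Proof of Theorem B

Let $\Omega$ be the set of $PGL_2(k)$-orbits of elements $\alpha\in F\setminus K$ for which $U_\alpha$ is a transversal. Such elements have degree $2\ell$.

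The $\Gamma$-orbits of the spreads $S_\alpha\neq\mathcal D$ correspond to the orbits on $\Omega$ of $\operatorname{Gal}(F/k)$, a cyclic group of order $2\ell$. By Lemma 3, its subgroup of order $\ell$ acts freely. So the number of $\Gamma$-orbits is
$$\frac{W+W'}{2\ell}, \tag{3}$$
where $W=|\Omega|$ and $W'$ is the number of elements of $\Omega$ fixed by $\phi^\ell$. By Lemma 2, this is also the number of equivalence classes.

### Marked curves

A *marked curve* is a tuple $(X,\tau,\eta,z)$ such that $(X,\tau,\langle\eta\rangle)$ is a datum of degree $\ell$ and
$$\lambda=\lambda_h,\qquad[\eta]=\lambda^2,\qquad\tau z\ne z,\qquad\phi^2z=\eta\tau z. \tag{4}$$
Isomorphisms are $k$-isomorphisms of curves respecting $\tau$, $\eta$ and $z$.

**Claim 1.** *Sending a marked curve to the image $\alpha$ of $z$ in $X/\langle\eta\rangle$ gives a bijection from isomorphism classes to $\Omega$. Marked curves have no nontrivial automorphisms.*

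*Proof.* By (4) and Lemma 7, $\beta=f(\alpha)$ lies in $\mathbb P^1(K)$, and its fibre is a single $\phi^2$-orbit of length $\ell$. Since $f$ permutes $\mathbb P^1(k)$, we have $\beta\notin\mathbb P^1(k)$. Lemma 4 now shows that $\alpha$ defines an element of $\Omega$.

By Theorem A, every element of $\Omega$ comes from a datum for which $\lambda[H]$ has order 2 in $\mathbb F_\ell^*/[H]$. This coset contains $\lambda_h$. By Lemma 6 we may choose the $k$-structure with $\lambda=\lambda_h$. Lemma 7 then supplies a marked curve. This proves surjectivity.

By Lemma 4, $\alpha$ determines $f$ up to the target coordinate, and hence determines its Galois closure. So two marked curves giving $\alpha$ are isomorphic over $\bar k$ as covers of the source line. Composing with an element of $H$, we may match their points $z$. By Lemma 6 the isomorphism is defined over $k$. It respects $\eta$, which is determined by $[\eta]$. It respects $\tau$ by (4), since $G_z=1$. This proves injectivity.

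Finally, an automorphism induces an element of $PGL_2(k)$ fixing $\alpha$, which must be trivial. So the automorphism lies in $H\cap G_z=1$. ∎

**Claim 2.** *$W'$ is the number of isomorphism classes of marked curves equipped with a $k$-automorphism $\theta$ of $X$ such that*
$$\theta^2=\eta,\qquad\theta\tau\theta^{-1}=\tau^\lambda,\qquad\phi z=\theta\tau^{(\ell+1)/2}z. \tag{5}$$

*Proof.* The element $\alpha^{q^\ell}$ corresponds to $(X,\tau^\lambda,\eta,\phi^\ell z)$. So a class is fixed exactly when there is a $k$-automorphism $\theta$ with
$$\theta\eta=\eta\theta,\qquad\theta\tau\theta^{-1}=\tau^\lambda,\qquad\theta z=\phi^\ell z.$$
Such a $\theta$ is unique by Claim 1.

Since $\ell\equiv1\pmod{2h}$, (4) gives $\phi^{2\ell}z=\eta z$. Hence $\eta^{-1}\theta^2$ is an automorphism of the marked curve, and $\theta^2=\eta$.

Now let $\theta$ satisfy the first two equations of (5), and put $\Psi=\theta^{-1}\phi$. Then $\Psi$ commutes with $\tau$, $\Psi^2z=\tau z$, and $\theta^\ell=\theta$. The condition $\theta z=\phi^\ell z$ thus reads $\Psi^\ell z=z$. Applying $\Psi$, this is equivalent to $\Psi z=\tau^{(\ell+1)/2}z$. ∎

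### Genus 0

Normalise the fixed points of $\tau$ as in (a) or (b). In (a), the remaining coordinate changes are $x\mapsto cx^{\pm1}$ with $c^{q-\epsilon}=1$. In (b) they form $AGL(1,q)$. By Claim 1 these groups act freely on the tuples being counted.

In (a), the case $h=1$ requires $\epsilon q\equiv-1\pmod\ell$. The case $h=2$ requires $\epsilon q\equiv\lambda_2$. This holds for exactly one $\epsilon$ if $\ell\mid q^2+1$, and for neither otherwise. Equation (4) prescribes a nonzero value of $z^{q^2-1}$ when $h=1$, and of $z^{q^2+1}$ when $h=2$. A map $\theta$ exists only for $h=1$. It then has the form $c/x$, and (5) prescribes a nonzero value of $z^{q+\epsilon}$.

In (b), every $h\mid(p-1)/2$ occurs. There are $q-1$ solutions of $c^{q-1}=\lambda_h$. We have $\eta=1$ if $h=1$, and $\eta(x)=\lambda^2x+b$ otherwise. Also $\theta(x)=\lambda x+b'$. Here $b,b'\in k$ are arbitrary in the respective counts. Equations (4) and (5) are separable in $z$, of degrees $q^2$ and $q$.

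The numbers of choices are therefore as follows.

| Case | $\tau$ | $(\eta,z)$ satisfying (4) | $(\theta,z)$ satisfying (5) | Group order |
|---|---|---|---|---|
| (a), $h=1$ | $\ell-1$ | $q^2-1$ | $(q-\epsilon)(q+\epsilon)$ | $2(q-\epsilon)$ |
| (a), $h=2$ | $\ell-1$ | $(q-\epsilon)(q^2+1)$ | $0$ | $2(q-\epsilon)$ |
| (b), $h=1$ | $q-1$ | $q^2$ | $q^2$ | $q(q-1)$ |
| (b), each $h>1$ | $q-1$ | $q^3$ | $q^2$ | $q(q-1)$ |

Substituting in (3) gives $N^0$.

### Genus 1

Here $h\ge2$, so $\ell\ge5$. A genus 1 curve over $k$ has a rational point. Taking one as origin gives a pair $(E,P)\in\mathcal E$, whose class does not depend on the choice.

Distinct automorphisms $u,u'$ of $E$ satisfy $0<\deg(u-u')\le4<\ell$. So an automorphism is determined by its value at $P$. In particular, if $uP=\lambda^jP$, then $u$ has the same order as $\lambda^j$. It is also defined over $k$, because its Frobenius conjugate has the same value at $P$.

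The possible maps $\eta$ are therefore $z\mapsto uz+Q$, where $uP=\lambda^2P$ and $Q\in E(k)$ is arbitrary. The isogeny $\phi^2-u$ is separable, so (4) has $\deg(\phi^2-u)$ solutions for each $Q$.

The isomorphisms between these marked curves are the translations by $E(k)$, which act freely. Hence $(E,P)$ contributes $w_2(E,P)$ to $W$. The same argument applied to (5) shows that it contributes $w_1(E,P)$ to $W'$. This proves the formula.

### The special cases

If $\ell=3$ or $\ell\equiv11\pmod{12}$, then $\mathcal E$ is empty. For $\ell=3$, the value $N^0$ is whichever of $(q-1)/3$, $q/3$, $(q+1)/3$ is an integer.

Suppose $\ell\equiv1\pmod4$ and $p\neq\ell$. The fine modular curve $Y_1(\ell)$ is smooth and geometrically irreducible over $k$ [KM]. The pairs with $\phi P=\lambda_2P$ are the $k$-points of its twist by $(E,P)\mapsto(E,\lambda_2P)$. By Weil's bound there are $q+O_\ell(\sqrt q)$ of them. If $t$ is the trace of Frobenius, each has
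$$w_2=\deg(\phi^2+1)=(q-1)^2+t^2=q^2+O(q).$$
Every other nonzero term requires an automorphism of order greater than 2, and hence $j(E)\in\{0,1728\}$. These terms and $N^0$ contribute $O_\ell(q^2)$. ∎

## 6. Proof of Theorem C

Hypothesis $(*)$ for $m$ implies $(*)$ for each odd prime $\ell\mid m$. We first show that $N_\ell(q)>0$ exactly when one of conditions 1–3 holds.

We have $N^0>0$ exactly when $\ell\mid q^3-q$ or $\ell\mid q^2+1$. The latter implies $\ell\equiv1\pmod4$.

Suppose $\ell\equiv1\pmod4$ and $\ell\ne p$. The residue $\lambda_2+q/\lambda_2$ has two representatives in $[-\ell,\ell)$. At least one of them, say $t$, is prime to $p$, and $|t|\le2\sqrt q$ by $(*)$. Every integer with these two properties is the trace of an elliptic curve $E/k$ [Wa, Theorem 4.1]. Frobenius then has eigenvalue $\lambda_2$ on $E[\ell]$. This gives a pair with $w_2>0$.

Suppose $\ell\equiv3\pmod4$. An elliptic contribution requires $h=3$, so $\ell\equiv7\pmod{12}$. The coset of $[H]$ of order 2 contains $-1$. By Lemma 6, a contribution therefore exists exactly when there is a datum of kind (c) with $h=3$ and $\lambda=-1$.

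The quadratic twist of such a curve satisfies condition 3. Conversely, let $E$ satisfy condition 3, with automorphism $u$. Since $u^2+u+1=0$ and $\ell\equiv1\pmod3$, the nonzero space $E(k)[\ell]$ contains an eigenvector of $u$ whose eigenvalue has order 3. The quadratic twist of $E$ gives the required datum. This proves the assertion about $N_\ell(q)$.

Now suppose a non-Desarguesian cyclic spread exists, and take its chain from Theorem A. The integer $d$ is odd and $\gcd(m/d,q+1)=1$, so $\gcd(m,q+1)$ is odd. The first step of the chain shows that $N_{\ell_1}(q)>0$.

Conversely, assume the stated conditions. If $\gcd(m,q+1)=1$, apply Theorem A to a chain with one step of degree $\ell$.

Otherwise, let $d>1$ be the largest divisor of $m$ all of whose prime factors divide $q+1$. Then $d$ is odd and prime to $q-1$, so $x^d$ permutes $\mathbb P^1(k)$. If $\beta$ generates $K^*$, then $x^d-\beta$ is irreducible over $K$ [LN, Theorem 3.75]. By Lemmas 4 and 2, a root $\alpha$ gives a non-Desarguesian cyclic spread $S_\alpha$. ∎

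## 7. Proof of Theorem D

### Part 1

If $m$ is odd or $q$ is even, then $r$ is odd. A transitive subgroup of $\Gamma$ then meets $\Gamma^+$ in a transitive subgroup. So let $M\le\Gamma^+$ be transitive on $S$. We may assume $k^*\le M$. No line of $S$ lies in $\mathcal D$, since $\Gamma$ preserves $\mathcal D$. Fix $U\in S$.

Put $M_0=M\cap F^*$. The group $M_0/k^*$ is semiregular on $S$, so it has order $r/s$, where $s$ is its number of orbits. In particular $M_0\le C$.

The group $M/M_0$ is cyclic of some order $n$ with $s\mid n\mid m$. It is generated by the image of a map $g:x\mapsto ax^\sigma$, where $\sigma=q^{2m/n}$. We show that $a\in C$.

Write $g^s=c\gamma$ with $c\in M_0$ and $\gamma\in M_U$. Then $\gamma^{n/s}\in F^*\cap M_U=k^*$. Identify $F^*/k^*$ with $\mathbb Z/r(q+1)$, and let the integers $i$ and $j$ represent $a$ and $c$. Then $s(q+1)\mid j$. The identity $g^n=(c\gamma)^{n/s}$ gives
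$$i\,\frac{\sigma^n-1}{\sigma-1}\equiv j\,\frac{\sigma^n-1}{\sigma^s-1}\pmod{r(q+1)}. \tag{6}$$

Let $v$ be the valuation at a prime dividing $q+1$. Then $q^2\equiv1$ modulo that prime, and modulo 8 if the prime is 2. Lifting the exponent gives
$$v(r)=v(m),\qquad v\Bigl(\frac{\sigma^n-1}{\sigma-1}\Bigr)=v(n),\qquad v\Bigl(\frac{\sigma^n-1}{\sigma^s-1}\Bigr)=v(n/s).$$
So the modulus and the right side of (6) both have valuation at least $v(q+1)+v(n)$. Hence $v(i)\ge v(q+1)$. This holds for every prime dividing $q+1$, so $a\in C$.

Thus $M$ preserves every coset of $C$. The $M$-images of $U$ cover all points, so $U$ meets every coset. It is therefore a transversal, as required.

### Part 2

Let $M$ be the full stabiliser of $S$ in $\Gamma^+$. By part 1 and Lemma 3, $M/k^*$ is regular on $S$ and on the points of each coset of $C$. Conversely, if a group containing $k^*$ is regular modulo $k^*$ on the points of each coset, then the orbit of any transversal is a spread. We determine these subgroups of $\Gamma^+$.

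One is $C$. For any other, $M_0$ is the subgroup $C_1$ of index $\ell$ in $C$, and $\ell\mid r$. This forces $q^2\equiv1\pmod\ell$. Fix a generator $\xi$ of $F^*$. The candidates are
$$M^{(j)}=\langle C_1,\ x\mapsto\xi^{j(q+1)}x^{q^2}\rangle,\qquad j\in\mathbb Z/\ell,$$
each of order $r$ modulo $k^*$.

On $F^*/C_1=\mathbb Z/\ell(q+1)$, the displayed generator acts by
$$y\longmapsto y+(q+1)\bigl(j+(q-1)y\bigr).$$
So $M^{(j)}$ is transitive on every coset of $C$ exactly when $j+(q-1)y\not\equiv0\pmod\ell$ for all $y$. This means that $\ell\mid q-1$ and $j\ne0$. Since $\ell\mid q-1$ implies $\ell\mid r$, there are exactly $\gcd(\ell,q-1)$ groups, including $C$.

Each of these groups is normal in $\Gamma$. Indeed, conjugation by $F^*$ changes $j$ by a multiple of $q-1$, and conjugation by $x\mapsto x^q$ multiplies $j$ by $q$.

A spread determines its group $M$. For each $M$, the $\Gamma$-orbits of its spreads other than $\mathcal D$ correspond to the $\Gamma$-orbits of transversals outside $\mathcal D$. Section 5 counted $N_\ell(q)$ of these. Lemma 2 completes the proof.

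### Part 3

Let $B\le A\Gamma L(1,p^{2\ell})$ be flag-transitive on such a design, and let $T$ be the translation group. A flag-transitive group of a linear space is point-primitive [HM]. Since $p^{2\ell}\nmid|\Gamma|$, we have $B\cap T\ne1$, and so $T\le B$.

There are $p^{2\ell-2}r$ blocks, and the $T$-orbits on blocks have equal length. So each block is stabilised by at least $p^2$ translations, and is a coset of a subgroup. The design therefore comes from a spread with a transitive subgroup of $\Gamma$. Conversely, every such spread gives a design of the required kind.

It remains to show that isomorphisms of these designs are affine. It suffices to show that $T$ is the socle of the full automorphism group. By [BDD], that group is affine or almost simple.

Suppose it is affine, with socle $T'$. The $p$-group $T$ centralises a nontrivial element of $T'$. As $T$ is self-centralising, $T\cap T'\ne1$. This intersection is normal in the primitive group $B$, so $T=T'$.

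Suppose it is almost simple. By [Gu], a transitive nonabelian simple group of prime-power degree other than 11, 23 or 27 is of one of two types. It is an alternating group in its natural action, or it is $PSL(n,Q)$, with $n$ prime, acting on the points of a projective space.

The alternating group preserves no such design. The case $n=2$ would make $Q=(p^\ell-1)(p^\ell+1)$ a prime power, which it is not.

For $n$ odd, the block through two points is invariant under their stabiliser and contains fewer than half of all points. It must be the projective line through them. Then $p^2=Q+1$, and
$$p^{2\ell}=1+Q+\dots+Q^{n-1}\equiv1\pmod{p^2},$$
a contradiction. ∎

## 8. Scope

Some lower bound on $q$ in terms of $m$ is necessary. Let $\chi$ be a character of $F^*$ with kernel $C$. Prescribe distinct nontrivial $(q+1)$-th roots of unity as the values $\chi(x-\alpha)$, for $x\in k$. By orthogonality and Weil's bound [LN, Theorem 5.41], there are $q^{2m}/(q+1)^q+O_q(q^m)$ solutions $\alpha$, and each gives a transversal. So for fixed odd $q$ there are non-Desarguesian cyclic spreads for all large even $m$, in contrast to Theorem C.

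I do not claim that $(*)$ is sharp. This paper does not classify the spreads outside that range, or those whose only transitive groups lie outside $\Gamma^+$.
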